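\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\mm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\Scal}{{\mathcal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Exotic affine spheres]{Exotic affine spheres with the same
product of exponents are isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(b\) be a complex polynomial whose zero scheme is smooth or empty.
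We prove that the isomorphism class of the hypersurface
\(x_1^{m_1}y_1+\dots+x_n^{m_n}y_n=b(z_1,\dots,z_r)\) depends on the
exponents only through their product \(m_1\cdots m_n\). This applies
to the exotic affine spheres obtained by inserting exponents into the
equation of a smooth affine quadric, of odd or even dimension. In
particular, in every dimension at least four, such a sphere need not
determine its exponents.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\mm=(m_1,\dots,m_n)\) be a tuple of positive integers. Consider
the smooth affine hypersurfaces
\[
\begin{aligned}
\Scal^{2n-1}_{\mm}
&=\{x_1^{m_1}y_1+\dots+x_n^{m_n}y_n=1\}\subset\A^{2n},\\
\Scal^{2n}_{\mm}
&=\{x_1^{m_1}y_1+\dots+x_n^{m_n}y_n=1-z^2\}\subset\A^{2n+1}.
\end{aligned}
\]
For \(\mm=\one=(1,\dots,1)\), the variety \(\Scal^d_{\one}\) is the
smooth affine quadric of dimension \(d\), that is, the complexified
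\(d\)-sphere. For \(d\ge2\) and \(\mm\ne\one\), the variety
\(\Scal^d_{\mm}\) is an \emph{exotic affine sphere}: it is not
isomorphic to the quadric, although the two have isomorphic cylinders
(see Section~\ref{sec:spheres}). In dimension two, these are the
surfaces of Danielewski \cite{Dan89}.

We are concerned with the isomorphism problem for these varieties. In
dimension two, the exponent is an invariant, by a result of Fieseler
\cite{Fie94}. In dimension three it is not. Dubouloz and Finston
obtained the following statement, whose first part rests on the
isomorphism theorem of Danilov and Gizatullin \cite{GD77} for
complements of ample sections in Hirzebruch surfaces.

\begin{theorem}[{\cite{DF14}}]
\label{thm:DF}
If \(p+q=p'+q'\), then \(\Scal^3_{(p,q)}\simeq\Scal^3_{(p',q')}\).
Moreover, \(\Scal^3_{(p,q)}\) is isomorphic to the quadric only if
\(p=q=1\).
\end{theorem}

The first assertion uses the fact that \(\Scal^3_{(p,q)}\) is a
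principal \(\mathbb G_a\)-bundle over \(\A^2\setminus\{0\}\). It does
not pass directly to higher dimensions. Indeed, if the remaining
variables are treated as parameters, the equation becomes
\(x_1^py_1+x_2^qy_2=\beta\), where \(\beta\) may now vanish, and the
singular fiber \(\beta=0\) remembers both \(p\) and \(q\). One is thus
led to ask whether, for \(d\ge4\), the variety \(\Scal^d_{\mm}\)
determines \(\mm\) up to order. We are not aware of an earlier answer.

We show that it does not. The relevant quantity is the product of the
exponents, that is, the length of
\(\C[x_1,\dots,x_n]/(x_1^{m_1},\dots,x_n^{m_n})\). The right-hand side
of the equation plays almost no role. Call a polynomial
\emph{nonsingular} if, together with its partial derivatives, it
generates the unit ideal. For a nonsingular
\(b\in\C[z_1,\dots,z_r]\), where \(r\ge0\), put
\[
\Xcal_{\mm}(b)
=\{x_1^{m_1}y_1+\dots+x_n^{m_n}y_n=b\}\subset\A^{2n+r}.
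\]
The main step is the following proposition, which replaces a power of
a variable by a variable.

\begin{proposition}
\label{prop:key}
Let \(b\) be nonsingular and let \(p,q\ge1\). Then the hypersurfaces
\[
x_1^py_1+x_2^qy_2=b
\qquad\text{and}\qquad
(x_1^p-x_2)y_1+x_2^qy_2=b
\]
of \(\A^{4+r}\) are isomorphic.
\end{proposition}

Since \((x_1^p-x_2,\,x_2^q)=(x_1^p-x_2,\,x_1^{pq})\) as ideals, an
explicit automorphism of \(\A^{4+r}\) takes the second hypersurface to
\(\Xcal_{(pq,1)}(b)\). Iterating gives our main result.

\begin{theorem}
\label{thm:main}
Let \(b\in\C[z_1,\dots,z_r]\) be nonsingular, and let \(\mm\) and
\(\mm'\) be \(n\)-tuples of positive integers such that
\[
m_1\cdots m_n=m'_1\cdots m'_n.
\]
Then \(\Xcal_{\mm}(b)\simeq\Xcal_{\mm'}(b)\). In particular,
\(\Scal^d_{\mm}\simeq\Scal^d_{\mm'}\) for \(d\in\{2n-1,2n\}\).
\end{theorem}

For instance, the fourfolds
\[
x_1^2y_1+x_2^3y_2=1-z^2
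\qquad\text{and}\qquad
x_1^6y_1+x_2y_2=1-z^2
\]
are isomorphic.

These isomorphisms do not come from the ambient space, and they do not
respect the visible symmetries. To be precise, let
\(T_{\mm}\subset\Aut(\Scal^d_{\mm})\) be the torus \(\Gm^n\) acting by
\((x_i,y_i)\mapsto(\lambda_ix_i,\lambda_i^{-m_i}y_i)\).

\begin{corollary}
\label{cor:embeddings}
Let \(d\ge4\), and let \(\mm\) and \(\mm'\) be tuples of length
\(n=\lceil d/2\rceil\) which have the same product and are not
permutations of each other. Then \(\Scal^d_{\mm}\) and
\(\Scal^d_{\mm'}\) are isomorphic, but no isomorphism between them
extends to an automorphism of \(\A^{d+1}\), and none conjugates
\(T_{\mm}\) to \(T_{\mm'}\).

Consequently, for every \(k\ge1\), the exotic sphere
\(\Scal^d_{(4^k,1,\dots,1)}\) has at least \(k+1\) pairwise
inequivalent closed embeddings into \(\A^{d+1}\), and its automorphism
group contains at least \(k+1\) pairwise nonconjugate tori of
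dimension \(n\).
\end{corollary}

Theorem~\ref{thm:main} has a counterpart in the theory of unimodular
rows. The product of the exponents governs Suslin's factorial theorem
\cite{Sus77}, and Vaserstein showed that, for a unimodular row
\((a_1,\dots,a_n)\) with \(n\ge3\), the elementary orbit of
\((a_1^{m_1},\dots,a_n^{m_n})\) depends only on this product
\cite{Vas86}. The idea of transferring an exponent by perturbing one
entry with another comes from that theory. Those results compare rows
over a fixed ring, and do not give isomorphisms between the rings
\(\C[\Scal^{2n-1}_{\mm}]\). To obtain isomorphisms, we construct
automorphisms modulo a power of a variable and lift them by a theorem
of van den Essen, Maubach and V\'en\'ereau \cite{EMV07}. Lifting of
this kind was used for Koras--Russell threefolds by Dubouloz,
Moser-Jauslin and Poloni \cite{DMJP10,DMJP11}.

Our result falls short of a complete classification. It reduces the
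isomorphism problem in each dimension \(d\ge4\) to the single sequence
\(\Scal^d_{(N,1,\dots,1)}\), \(N\ge1\), whose first term is isomorphic
to no other. We do not decide whether two different values \(N\ge2\)
can give isomorphic varieties.

Section~\ref{sec:notation} fixes the notation and states the lifting
theorem. In Section~\ref{sec:derivations}, we use divergence-free
derivations to remove homogeneous perturbations from an equation. In
Section~\ref{sec:isomorphisms}, we prove Proposition~\ref{prop:key}
and Theorem~\ref{thm:main}. Section~\ref{sec:spheres} compares the
spheres with the quadric and proves Corollary~\ref{cor:embeddings}.

\section{Notation}
\label{sec:notation}

The ground field is \(\C\). Let \(R=\C[w_1,\dots,w_s]\). The
\emph{divergence} of a derivation \(\delta\) of \(R\) is
\[
\Div(\delta)=\sum_{j=1}^s\frac{\partial\,\delta(w_j)}{\partial w_j}.
\]
For \(g\in R\), we have \(\Div(g\delta)=\delta(g)+g\Div(\delta)\).

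By a \emph{grading} of \(R\), we mean a \(\Z\)-grading in which every
\(w_j\) is homogeneous. We write
\[
E=\sum_{j=1}^s\deg(w_j)\,w_j\frac{\partial}{\partial w_j}
\qquad\text{and}\qquad
\nu=\sum_{j=1}^s\deg(w_j)
\]
for its Euler derivation and for the divergence of that derivation. If
\(g\) is homogeneous of degree \(e\), then \(E(g)=eg\), and hence
\[
\Div(gE)=(e+\nu)g.
\tag{\(\ast\)}
\label{eq:euler}
\]

We will use the following theorem.

\begin{theorem}[{\cite{EMV07}}]
\label{thm:lifting}
Let \(N\ge1\). Every automorphism of the \(\C[x]/(x^N)\)-algebra
\(R[x]/(x^N)\) whose Jacobian determinant with respect to
\(w_1,\dots,w_s\) equals \(1\) is induced by a
\(\C[x]\)-automorphism of \(R[x]\).
\end{theorem}

Nonzero constants and \(1-z^2\) are nonsingular. The next lemma
provides the other nonsingular polynomials that we need. It also shows
that \(\Xcal_{\mm}(b)\) is smooth.

\begin{lemma}
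\label{lem:nonsingular}
If \(b\in\C[z_1,\dots,z_r]\) is nonsingular and \(m\ge1\), then
\(b-x^my\) is nonsingular in \(\C[x,y,z_1,\dots,z_r]\).
\end{lemma}

\begin{proof}
At a common zero of \(b-x^my\) and its partial derivatives, the
derivative with respect to \(y\) gives \(x=0\). Then \(b\) and all its
partial derivatives vanish there, which is impossible.
\end{proof}

\section{Divergence-free derivations}
\label{sec:derivations}

In this section, \(R\) is graded, and \(F\in R\) is nonsingular and
homogeneous of degree \(0\). Thus \(E(F)=0\). This lets us correct the
divergence of a derivation without changing its value on \(F\).

\begin{lemma}
\label{lem:derivation}
Let \(h\in R\) be homogeneous of degree \(e\), where \(e+\nu\ne0\).
There exist a derivation \(\delta\) of \(R\) and an element
\(c\in R\), both homogeneous of degree \(e\), such that
\[
\Div(\delta)=0
\qquad\text{and}\qquad
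\delta(F)=h+cF.
\]
\end{lemma}

\begin{proof}
Since \(F\) is nonsingular, there are a derivation \(\theta\) and an
element \(c_0\in R\) with \(\theta(F)=1+c_0F\). Taking the components
of degree \(0\) in this equality, we may assume that \(\theta\) and
\(c_0\) are homogeneous of degree \(0\). Then \(g=\Div(h\theta)\) is
homogeneous of degree \(e\). Set
\[
\delta=h\theta-\frac{g}{e+\nu}\,E.
\]
By \eqref{eq:euler}, we have \(\Div(\delta)=0\). Since \(E(F)=0\), we
also have \(\delta(F)=h+hc_0F\).
\end{proof}

\begin{proposition}
\label{prop:straightening}
Extend the grading to \(R[x]\) by giving \(x\) a degree \(\ell\) with
\(\ell>0\) and \(\ell>\nu\). Let \(G\in R[x]\) be homogeneous of
degree \(0\), with \(G\equiv F\pmod x\). Then, for every \(N\ge1\),
there is an isomorphism of \(\C[x]\)-algebras
\[
R[x,y]/(x^Ny+G)\simeq R[x,y]/(x^Ny+F).
\]
\end{proposition}

\begin{proof}
\smallskip
\noindent\emph{Step 1: an automorphism modulo \(x^N\).}

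Let \(\overline R=R[x]/(x^N)\), with its induced grading. Let
\(\Gamma\) be the group of graded \(\C[x]/(x^N)\)-automorphisms of
\(\overline R\) with Jacobian determinant \(1\). We show by induction
that, for \(1\le i\le N\), there exist \(\varphi_i\in\Gamma\) and a
unit \(\varepsilon_i\in\overline R\), homogeneous of degree \(0\),
such that
\[
G_i:=\varepsilon_i\varphi_i(G)\equiv F\pmod{x^i}.
\]
For \(i=1\), take \(\varphi_1=\operatorname{id}\) and
\(\varepsilon_1=1\).

Assume that this holds for some \(i<N\), and write
\[
G_i\equiv F-x^ih\pmod{x^{i+1}},
\qquad h\in R.
\]
Since \(G_i\) is homogeneous of degree \(0\), the element \(h\) is
homogeneous of degree \(e=-i\ell\). We have
\(e+\nu\le\nu-\ell<0\), so Lemma~\ref{lem:derivation} provides
\(\delta\) and \(c\). Extend \(\delta\) to \(\overline R\) by
\(\delta(x)=0\). The derivation \(x^i\delta\) is nilpotent and
homogeneous of degree \(0\). Therefore \(\psi=\exp(x^i\delta)\) is a
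graded automorphism of \(\overline R\).

On relative differential forms, \(\psi\) acts as the exponential of
the Lie derivative along \(x^i\delta\). This Lie derivative
annihilates \(dw_1\wedge\dots\wedge dw_s\), because
\(\Div(\delta)=0\). Hence \(\psi\in\Gamma\). As \(2i\ge i+1\), we get
\[
\psi(G_i)\equiv F+x^i\delta(F)-x^ih=(1+x^ic)F\pmod{x^{i+1}}.
\]
The element \(1+x^ic\) is a unit of degree \(0\). We complete the
induction by setting
\[
\varphi_{i+1}=\psi\circ\varphi_i
\qquad\text{and}\qquad
\varepsilon_{i+1}=(1+x^ic)^{-1}\psi(\varepsilon_i).
\]

\smallskip
\noindent\emph{Step 2: lifting.}

By Theorem~\ref{thm:lifting}, the automorphism \(\varphi_N\) is
induced by a \(\C[x]\)-automorphism \(\Phi\) of \(R[x]\). Since
\(\varphi_N(G)\) and \(F\) generate the same ideal of \(\overline R\),
the automorphism \(\Phi\) maps the ideal \(I_G=(x^N,G)\) onto the
ideal \(I_F=(x^N,F)\).

\smallskip
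\noindent\emph{Step 3: passing to the hypersurfaces.}

As \(F\ne0\), the variable \(x\) does not divide \(x^Ny+G\). It is
therefore not a zero divisor in \(R[x,y]/(x^Ny+G)\). Inverting \(x\)
identifies this algebra with
\[
R[x]\bigl[x^{-N}G\bigr]=R[x]\bigl[x^{-N}I_G\bigr]\subset R[x^{\pm1}].
\]
The same holds with \(F\) in place of \(G\). By Step~2, the extension
of \(\Phi\) to \(R[x^{\pm1}]\) maps \(R[x][x^{-N}I_G]\) onto
\(R[x][x^{-N}I_F]\).
\end{proof}

\section{Construction of the isomorphisms}
\label{sec:isomorphisms}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Grade \(R=\C[x_1,y_1,z_1,\dots,z_r]\) by
\[
\deg(x_1)=1,
\qquad
\deg(y_1)=-p,
\qquad
\deg(z_j)=0,
\]
so that \(\nu=1-p\). The polynomial \(F=x_1^py_1-b\) is homogeneous of
degree \(0\), and it is nonsingular by Lemma~\ref{lem:nonsingular}.
Give \(x_2\) the degree \(\ell=p\). Then \(\ell>0\ge\nu\), and
\[
G=F-x_2y_1=(x_1^p-x_2)y_1-b
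\]
is homogeneous of degree \(0\) and congruent to \(F\) modulo \(x_2\).
Now apply Proposition~\ref{prop:straightening} with \(x=x_2\),
\(y=y_2\) and \(N=q\).
\end{proof}

\begin{lemma}
\label{lem:two}
For every nonsingular \(b\) and all \(p,q\ge1\), we have
\(\Xcal_{(p,q)}(b)\simeq\Xcal_{(pq,1)}(b)\).
\end{lemma}

\begin{proof}
Put \(H=\sum_{j=0}^{q-1}x_1^{pj}x_2^{q-1-j}\), so that
\((x_1^p-x_2)H=x_1^{pq}-x_2^q\). The map
\[
\Theta(x_1,x_2,y_1,y_2,z)
=\bigl(x_1,\ x_1^p-x_2,\ y_2,\ y_1-Hy_2,\ z\bigr)
\]
is an automorphism of \(\A^{4+r}\), and
\[
\begin{aligned}
\Theta^*(x_1^{pq}y_1+x_2y_2-b)
&=x_1^{pq}y_2+(x_1^p-x_2)(y_1-Hy_2)-b\\
&=(x_1^p-x_2)y_1+x_2^qy_2-b.
\end{aligned}
\]
Thus \(\Theta\) maps the second hypersurface of
Proposition~\ref{prop:key} onto \(\Xcal_{(pq,1)}(b)\). The first
hypersurface of that proposition is \(\Xcal_{(p,q)}(b)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
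There is nothing to prove if \(n=1\). Otherwise, fix \(i\ge2\). By
Lemma~\ref{lem:nonsingular}, the polynomial
\[
b'=b-\sum_{j\ne1,i}x_j^{m_j}y_j
\]
is nonsingular. After renaming the variables, we have
\(\Xcal_{\mm}(b)=\Xcal_{(m_1,m_i)}(b')\). By Lemma~\ref{lem:two}, we
may therefore replace the pair \((m_1,m_i)\) by \((m_1m_i,1)\) without
changing the isomorphism class. Doing this for \(i=2,\dots,n\) gives
\[
\Xcal_{\mm}(b)\simeq\Xcal_{(m_1\cdots m_n,\,1,\dots,1)}(b).
\]
The same applies to \(\mm'\), which proves the first assertion. The
second is the case \(b=1\) or \(b=1-z^2\).
\end{proof}

\section{Cylinders, embeddings and tori}
\label{sec:spheres}

Let \(P_{\mm}\) be the defining polynomial of \(\Scal^d_{\mm}\), that
is, \(\sum_ix_i^{m_i}y_i-b\) with \(b=1\) or \(b=1-z^2\). It is
irreducible when \(d\ge2\).

For completeness, we first justify the term ``exotic sphere''. We
claim no novelty here. The first part of the proof is a stable
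equivalence argument of the kind used in \cite{DMJP11}, and the second
is the de Rham argument of \cite{DF14}.

\begin{lemma}
\label{lem:exotic}
Let \(d\ge2\). Then
\(\Scal^d_{\mm}\times\A^1\simeq\Scal^d_{\one}\times\A^1\). If
\(\mm\ne\one\), then \(\Scal^d_{\mm}\not\simeq\Scal^d_{\one}\).
\end{lemma}

\begin{proof}
Fix \(i\) and put \(F=P_{\mm}-x_i^{m_i}y_i\). Let \(R\) be the
polynomial ring in the variables other than \(x_i\) and \(y_i\),
together with a new variable \(u\). Give \(u\) the degree \(-1\), the
other variables of \(R\) the degree \(0\), and \(x_i\) the degree
\(1\). Proposition~\ref{prop:straightening}, applied to \(G=F+x_iu\),
shows that \(\Scal^d_{\mm}\times\A^1\) is isomorphic to the
hypersurface
\[
F+x_i\bigl(u+x_i^{m_i-1}y_i\bigr)=0.
\]
This is the cylinder over the sphere in which \(m_i\) is replaced by
\(1\). Repeating the argument for every \(i\) proves the first
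assertion.

Let \(\omega\) be the residue along \(\Scal^d_{\mm}\) of the standard
volume form divided by \(P_{\mm}\). It is a nowhere vanishing regular
\(d\)-form. The vector field
\(\xi=x_i\partial/\partial x_i-m_iy_i\partial/\partial y_i\)
annihilates \(P_{\mm}\) and has divergence \(1-m_i\). Cartan's formula
gives
\[
d(\iota_\xi\omega)=(1-m_i)\,\omega.
\]
Hence \(\omega\) is exact as soon as some \(m_i\) differs from \(1\).

On the other hand, the quadric \(w_0^2+\dots+w_d^2=1\) has only
constant units. Each of its nowhere vanishing regular \(d\)-forms is
therefore a nonzero constant multiple of
\[
\sum_{j=0}^d(-1)^jw_j\,
dw_0\wedge\dots\wedge\widehat{dw_j}\wedge\dots\wedge dw_d.
\]
This form has nonzero integral over the real sphere, so it is not
exact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:embeddings}]
The two spheres are isomorphic by Theorem~\ref{thm:main}.

\smallskip
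\noindent\emph{Step 1: the embedded hypersurface determines the
exponents.}

An automorphism of \(\A^{d+1}\) mapping \(\Scal^d_{\mm}\) onto
\(\Scal^d_{\mm'}\) pulls \(P_{\mm'}\) back to a nonzero constant
multiple of \(P_{\mm}\). It therefore induces an isomorphism between
the quotients of the polynomial ring by the ideals of partial
derivatives of these two polynomials. For \(P_{\mm}\), this quotient
is
\[
J_{\mm}=\bigotimes_{i=1}^n
\C[x_i,y_i]\big/\bigl(x_i^{m_i},\,x_i^{m_i-1}y_i\bigr).
\]
The nonzero element \(\prod_ix_i^{m_i-1}\) is annihilated by all the
variables, and the associated primes of a monomial ideal are monomial.
Hence the ideal of the origin is the only associated maximal ideal of
\(J_{\mm}\). It follows that the Hilbert series of the associated
graded ring at the origin is an invariant of the algebra \(J_{\mm}\).
This series is
\[
(1-t)^{-2n}\prod_{i=1}^n\bigl(1-2t^{m_i}+t^{m_i+1}\bigr).
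\]
If \(\mu\) is the smallest exponent and occurs \(a\) times, then the
product is congruent to \(1-2at^{\mu}\) modulo \(t^{\mu+1}\). We can
thus read off \(\mu\) and \(a\), divide by the corresponding factors,
and continue. So \(J_{\mm}\) determines \(\mm\) up to order.

\smallskip
\noindent\emph{Step 2: the torus determines the exponents.}

The torus \(T_{\mm}\) acts freely where \(x_1\cdots x_n\ne0\). Since
\(d\ge4\), each divisor \(\{x_i=0\}\) of \(\Scal^d_{\mm}\) is
irreducible, being the cylinder over a sphere of dimension
\(d-2\ge2\). At its general point, we have \(y_i\ne0\) and
\(x_j\ne0\) for \(j\ne i\). The stabilizer of such a point is cyclic
of order \(m_i\).

Thus the exponents greater than \(1\), counted with multiplicity, are
the orders of the nontrivial generic stabilizers of prime divisors. An
isomorphism conjugating \(T_{\mm}\) to \(T_{\mm'}\) would preserve
these orders, so \(\mm'\) would be a permutation of \(\mm\).

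\smallskip
\noindent\emph{Step 3: counting.}

The \(k+1\) tuples \((2^{2k-j},2^j,1,\dots,1)\), for \(0\le j\le k\),
all have product \(4^k\), and no two of them are permutations of each
other. The last assertion follows from Theorem~\ref{thm:main} and the
first two steps.
\end{proof}

\end{document}
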